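\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\mathop{\rm Re}}
\newcommand{\dist}{\mathop{\rm dist}}

\begin{document}

\title[Strong asymptotics of Heine-Stieltjes polynomials]{An elementary proof of the strong asymptotics of Heine-Stieltjes polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mart\'{\i}nez-Finkelshtein and Rakhmanov used the WKB method to find the strong asymptotics of Heine-Stieltjes polynomials outside a system of arcs that follow trajectories of a quadratic differential. We give a short proof of their theorem that needs no WKB estimates. One monotonicity identity locates all zeros, the maximum principle shows that their limit set is a forest, and the asymptotic formula follows from the Riccati equation and Cauchy's inequality. No genericity is assumed.
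\end{abstract}

\maketitle

\section{Polynomial solutions of the generalized Lam\'e equation}

The problem considered here goes back to Heine \cite{Heine}. Let $p\geq 1$ and
$$
A(z)=\prod_{j=0}^p (z-a_j), \qquad B(z)=\alpha z^p+\cdots,
$$
where the points $a_j\in\C$ are distinct and $B$ is any complex polynomial of degree at most $p$. One asks for polynomials $V_n$ such that
\begin{equation}\label{ode}
A\,y''+B\,y'-n(n+\alpha-1)\,V_n\,y=0
\end{equation}
has a monic polynomial solution $y=Q_n$ of degree $n$. Then $V_n$ is a \emph{Van Vleck polynomial} and $Q_n$ is a \emph{Heine-Stieltjes polynomial}; we call $(V_n,Q_n)$ a \emph{pair of degree $n$}. Throughout, $n$ is so large that $n(n+\alpha-1)\neq0$. Comparison of leading terms shows that $V_n$ is then monic of degree $p-1$.

Stieltjes \cite{Stieltjes} described all pairs when the $a_j$ are real and $B/A$ has positive residues. The limit distribution of zeros in that case was found in \cite{MS}. For complex data, existence of pairs and localization of their zeros are due to Shapiro \cite{Shapiro}. Weak limits of the zero counting measures were described by Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite{MRweak} in terms of critical measures. Holst and Shapiro \cite{HS}, extending work of Bergkvist and Rullg\aa rd \cite{BR}, showed that these limits are supported on forests; see also \cite{STT}. Weak limits do not detect $o(n)$ stray zeros, so they do not by themselves give strong asymptotics.

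The strong asymptotic formula is the main result of Mart\'{\i}nez-Finkelshtein and Rakhmanov in \cite{MR}. The proof outlined there is the only one we know, and its method is related to \cite{Nuttall} and developed further in \cite{MRS}. It applies Liouville's transformation and Olver's error bounds \cite{Olver} to construct local bases of solutions. It then matches the local formulas along chains of rectangles, and follows strings of zeros by Rouch\'e's theorem.

Our proof works with $Q_n$ alone, so there are no local bases to construct or match. The identity \eqref{green} below gives the position of the zeros and the direction in which $|Q_n|$ grows away from them. The latter forces the complement of the limit set of zeros to be connected. The branch of the asymptotics is then fixed at infinity, and the error is estimated by Cauchy's inequality. Apart from textbook analysis and plane topology, the only result we quote is the local normal form of a quadratic differential.

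The tools are not new. Identity \eqref{green} is a form of the Green's transform, which Hille \cite{Hille} used to find zero-free regions. The Riccati equation is a standard route to zero distributions (see \cite{BR} and \cite[Section 7]{MMM}), and solving it by successive approximation is the classical way to generate WKB terms. Exterior expansions for eigenpolynomials of a related class of operators are given in \cite{Borrego}. The bound on the zeros in Section \ref{sec:compact} repeats an argument from \cite[Section 3.1]{MRweak}. Proposition \ref{prop:forest} is the analogue, for the set of all limit points of zeros, of the forest theorem of \cite{HS}.

\section{The asymptotic formula}

For a pair $(V_n,Q_n)$ let $Z_n$ be the set of zeros of $Q_n$, and $E_n$ the set of zeros of $AV_n$. Put
$$
R_n=\frac{V_n}{A},\qquad s_n=\sqrt{R_n},\qquad b=\frac BA,\qquad \rho=\frac{\alpha-1}{2},\qquad \lambda_n=n+\rho,
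$$
so that $n(n+\alpha-1)=\lambda_n^2-\rho^2$. As in \cite{MR}, let
$$
\xi_n(z)=\int^z s_n(t)\,dt,\qquad \zeta_n^{\lambda_n}=e^{\lambda_n\xi_n},\qquad
H_n(z)=R_n^{-1/4}(z)\exp\Big(-\frac12\int^z b(t)\,dt\Big).
$$
The logarithmic derivative of $H_n\zeta_n^{\lambda_n}$ is
\begin{equation}\label{g}
g_n=\lambda_ns_n+h_n,\qquad h_n=-\frac{R_n'}{4R_n}-\frac b2 .
\end{equation}
For the branch $s_n\sim 1/z$ we have $g_n=n/z+O(z^{-2})$ at infinity. We can therefore fix the constants of integration by requiring $H_n\zeta_n^{\lambda_n}=z^n(1+O(1/z))$ there.

A \emph{trajectory} of the quadratic differential $\varpi_n=-R_n(z)\,(dz)^2$ is a maximal curve in $\C\setminus E_n$ along which $\varpi_n>0$, that is, $\Re\xi_n$ is constant. It is \emph{critical} if at least one of its ends tends to a point of $E_n$. Convergence of compact sets always refers to the Hausdorff distance $d_H$.

\begin{theorem}\label{thm:main}
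There is a sequence $\delta_n\to0$ such that for every pair of sufficiently large degree $n$ one can find a union $\Gamma_n$ of at most $2p-1$ Jordan arcs $\gamma_{k,n}$ with the following properties.
\begin{enumerate}
\item[(i)] For the branch specified below,
\begin{equation}\label{main}
Q_n(z)=H_n(z)\,\zeta_n^{\lambda_n}(z)\,\big(1+\varepsilon_n(z)\big),\qquad z\in\C\setminus\Gamma_n,
\end{equation}
and for every $C>0$ we have $\varepsilon_n(z)=O(1/n)$ uniformly for $\dist(z,\Gamma_n)\geq C$.

\item[(ii)] The set of endpoints of the arcs is $E_n$, and two arcs can meet only at a common endpoint. The set $\overline\C\setminus\Gamma_n$ is connected, and $\sqrt{V_n/A}$ has a single-valued branch $s_n$ in it with $zs_n(z)\to1$ as $z\to\infty$.

\item[(iii)] Each $\gamma_{k,n}$ is a piece of a critical trajectory of $\varpi_n$, prolonged at both ends by segments shorter than $\delta_n$, or it degenerates to a segment shorter than $\delta_n$ (possibly a point).

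\item[(iv)] We have $d_H(\Gamma_n,Z_n\cup E_n)<\delta_n$. If $V_n\to V$ and $\Gamma_n\to\Gamma$ along a sequence of pairs, then $\Gamma$ is a finite forest whose vertices are the zeros of $AV$ and whose edges are trajectories of $-(V/A)(dz)^2$.
\end{enumerate}
The sequence $\delta_n$ depends only on $A$ and $B$, and the estimate in {\rm(i)} only on $A$, $B$ and $C$.
\end{theorem}

Parts (i)--(iii) are Theorem 2.1 of \cite{MR}. There the trajectory in (iii) is only required to be close to a critical one. Part (iv) adds that the arcs also approach trajectories of the limit differential that are critical at both ends. The zeros of $V_n$ are allowed to merge with each other and with the $a_j$.

Since $\overline\C\setminus\Gamma_n$ may be multiply connected, the branch in \eqref{main} has to be specified. An \emph{$L$-path} is a path that starts at $\infty$, stays at distance at least $1/L$ from $\Gamma_n$, and has spherical length $\int|dz|/(1+|z|^2)\leq L$. We continue $H_n\zeta_n^{\lambda_n}$ to $z$ along an $L$-path with the least possible integer $L$. The particular choice does not matter: we shall prove that $\varepsilon_n=O(1/n)$ along all $L$-paths, for every fixed $L$.

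A short segment in (iii) is the case in which the piece of trajectory shrinks to a point. Degenerate arcs are not mentioned in \cite{MR}, but they must be admitted. To see this, take $A=(z^2-1)(z-2)$, $B=2-4z$ and $V_n=z-2$, and let $P$ be the Legendre polynomial of degree $n-1$. By Legendre's equation,
$$
y=(z-2)P-\frac{(z^2-1)P'}{n(n-1)}
$$
satisfies $y'=(z-2)P'$ and solves \eqref{ode}. Here $y(2)\neq0$, whereas $H_n$ is a multiple of $(z-2)(z^2-1)^{-1/4}$. So (i) forces some arc to approach the point $2$. The trajectories near $2$ lie on ellipses with foci $\pm1$, so this arc cannot reach $\pm1$. Both of its endpoints must therefore be $2$.

\section{Zeros of Heine-Stieltjes polynomials}

\subsection{Compactness}\label{sec:compact}

Let $r_0=1+\max|a_j|$, and let $x$ be a zero of $Q_n$ of largest modulus. If $|x|>r_0$, then $x$ is a regular point of \eqref{ode} and hence a simple zero. Summing over the other zeros $x'$, with multiplicity, we get
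$$
-\Re\frac{xB(x)}{A(x)}=\Re\frac{xQ_n''(x)}{Q_n'(x)}=2\sum_{x'}\Re\frac{1}{1-x'/x}\geq n-1 .
$$
The left side is bounded for $|x|>r_0$. Hence $Z_n\subset\{|z|\leq r_0\}$ for large $n$. On the circle $|z|=r_0+1$ we then have $|Q_n'/Q_n|\leq n$ and $|Q_n''/Q_n|\leq n^2$. By \eqref{ode}, the polynomials $V_n$ are uniformly bounded on this circle.

We call a sequence of pairs with $n\to\infty$ \emph{convergent} if $V_n\to V$, $Z_n\to Z$, and the normalized zero counting measures of $Q_n$ tend weakly to a probability measure $\mu$. The bounds just obtained prove the following.

\begin{lemma}\label{lem:compact}
Every sequence of pairs with $n\to\infty$ has a convergent subsequence.
\end{lemma}

For a convergent sequence we always use the following notation. The set of zeros of $AV$ is $E$, so that $E_n\to E$. Further, $K=Z\cup E$, $R=V/A$, $\varpi=-R(z)\,(dz)^2$, and
$$
u(z)=\int\log|z-t|\,d\mu(t),\qquad F(z)=\int\frac{d\mu(t)}{z-t}.
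$$
Trajectories of $\varpi$ are taken in $\C\setminus E$. The function $u$ is subharmonic in $\C$, and $du=\Re(F\,dz)$ off $Z$.

By \eqref{ode}, the function $f_n=Q_n'/Q_n$ satisfies the Riccati equation
\begin{equation}\label{riccati}
f_n'+f_n^2+bf_n=(\lambda_n^2-\rho^2)R_n .
\end{equation}
We have $f_n/n\to F$ locally uniformly off $Z$, so dividing \eqref{riccati} by $n^2$ gives
\begin{equation}\label{square}
F^2=R\quad\text{in }\C\setminus K .
\end{equation}

\subsection{Local structure of the limit set}

For the rest of this section we fix a convergent sequence. The next lemma is the key step.

\begin{lemma}\label{lem:local}
Let $z_0\in Z\setminus E$, and let $\phi$ be the local inverse of $z\mapsto\int_{z_0}^z\sqrt{R(t)}\,dt$. Let $\Delta$ be a disk centered at $0$ such that $\phi$ is univalent and omits $E$ in a neighborhood of $\overline\Delta$. Then $Z\cap\phi(\Delta)$ is the image of the vertical diameter of $\Delta$, and in each of the half-disks $\Delta^\pm=\{w\in\Delta:\pm\Re w>0\}$,
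\begin{equation}\label{valley}
u(\phi(w))=|\Re w|+{\rm const}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=Q_n\circ\phi$. Since $R(\phi)\,\phi'^2=1$, equation \eqref{ode} becomes
$$
Y''=(\lambda_n^2-\rho^2)\frac{V_n(\phi)}{V(\phi)}\,Y+\Big(\frac{\phi''}{\phi'}-b(\phi)\phi'\Big)Y'
=n^2(1+o(1))\,Y+O(1)\,Y'
$$
uniformly in $\Delta$. As $z_0\in Z$, the function $Y$ has a zero $w_n\to0$. Take $w\in\Delta$ and put $\omega=w-w_n$. Along the segment $w_n+t\omega$, $0\leq t\leq1$,
\begin{equation}\label{green}
\frac{d}{dt}\Re\big(\overline Y\,Y'\big)=\Re\big(\overline\omega\,|Y'|^2+\omega\,\overline Y\,Y''\big)
=\big(\Re w+o(1)\big)\big(|Y'|^2+n^2|Y|^2\big).
\end{equation}
Here we used $2n|YY'|\leq|Y'|^2+n^2|Y|^2$, and $o(1)$ is uniform in $w$ and $t$. The last factor is positive, because $Y$ has only simple zeros in $\Delta$.

Integrate \eqref{green} from $t=0$, where $Y$ vanishes. For every $\eta>0$ and all large $n$ we obtain
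$$
\pm\Re\big(\overline Y\,Y'\big)(w)>0\qquad\text{whenever } w\in\Delta,\ \pm\Re w\geq\eta .
$$
At these points $Y\neq0$ and $\pm\Re(Y'/Y)>0$. The first property shows that $Z$ does not meet $\phi(\Delta^\pm)$. Hence $Y'/(nY)\to F(\phi)\phi'$ in $\Delta^\pm$, and the square of this limit is $1$ by \eqref{square}. The second property determines the sign:
$$
F(\phi)\,\phi'=\pm1\quad\text{in }\Delta^\pm .
$$
This gives \eqref{valley}. It also shows that $F\circ\phi$ jumps at every point of the vertical diameter. Since $F$ is continuous off $Z$, the image of the whole diameter lies in $Z$.
\end{proof}

\subsection{Global structure of the limit set}

We need one standard fact \cite[\S\S6--7]{Strebel}. If $R$ has order $m\geq-1$ at a point $c$, then $\varpi=\tau^m(d\tau)^2$ in some conformal coordinate $\tau$ centered at $c$. Consequently, exactly $m+2$ ends of trajectories tend to $c$. They are radial in the coordinate $\tau$, and near $c$ they have finite length in the metric $|R|^{1/2}|dz|$. This applies at every $c\in E$, since the zeros of $A$ are simple.

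\begin{proposition}\label{prop:forest}
The set $K$ is a finite forest with vertex set $E$, whose edges are trajectories of $\varpi$. In particular, $\overline\C\setminus K$ is connected. Each component of $K$ contains an even number of zeros of $AV$, counted with multiplicity.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local}, $K\setminus E$ is a one-dimensional submanifold without boundary, closed in $\C\setminus E$, whose components are trajectories. A component that is not a Jordan curve leaves every compact subset of $\C\setminus E$ in both directions. Being bounded, it tends to a point of $E$ at each end. By the fact above, there are finitely many such components. It remains to exclude a Jordan curve $J\subset K$ made of finitely many trajectories and points of $E$.

Let $G$ be the interior of such a curve. At each point of $J\setminus E$, exactly one of the sets $\phi(\Delta^\pm)$ lies in $G$, and the other lies outside. By \eqref{valley}, $u|_G$ has boundary values on $J\setminus E$ that are constant along each trajectory. Let $M$ be the largest of these finitely many constants. The function $u$ is subharmonic and bounded above in $G$, so the maximum principle holds with the finite exceptional set $E$ and gives $u\leq M$ in $G$. But by \eqref{valley}, $u>M$ at points of $G$ next to the trajectory with boundary value $M$. This contradiction shows that $K$ is a forest.

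By \eqref{square}, $AF$ is a single-valued square root of $AV$ in $\C\setminus K$. The last assertion follows from the argument principle on a contour surrounding one component of $K$.
\end{proof}

\section{Construction of the arcs}

\subsection{Critical trajectories near an edge}

We first show that the edges of $K$ can be approximated by critical trajectories of $\varpi_n$.

\begin{lemma}\label{lem:critical}
For a convergent sequence, every $z_0\in K\setminus E$ is a limit of points $z_n$ lying on critical trajectories of $\varpi_n$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, some neighborhood $U$ of $z_0$ meets no critical trajectory of $\varpi_n$. Let $\phi$ be as in Lemma \ref{lem:local}, and define $\phi_n$ in the same way from $R_n$, with the sign chosen so that $\phi_n\to\phi$ near $0$. For some $\eta>0$ and all large $n$, $\phi_n$ maps the disk $|w|<\eta$ into $U$.

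For $-\eta<x<\eta$, the point $\phi_n(x+it)$ moves along a trajectory of $\varpi_n$ with velocity $i/\sqrt{R_n}$. It does not tend to $E_n$, since the trajectory is not critical. It does not reach $\infty$ in finite time, since its speed there is $O(|z|)$. So the motion continues for all real $t$, and $\phi_n$ extends along vertical lines to a holomorphic function in the strip $|\Re w|<\eta$ that omits $E_n$.

All these functions omit $a_0$ and $a_1$. By Montel's theorem they converge in the strip to a continuation of $\phi$, which omits $E$ by Hurwitz's theorem. But $\phi(it)$ moves along an edge of $K$ with unit speed in the metric $|R|^{1/2}|dz|$. It therefore reaches $E$ in finite time, a contradiction.
\end{proof}

\subsection{The forest of a pair}

\begin{definition}
A \emph{$\delta$-forest} of a pair $(V_n,Q_n)$ is a plane forest $\Gamma$ with vertex set $E_n$ such that:
\begin{enumerate}
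\item[(a)] each component contains an even number of zeros of $AV_n$, counted with multiplicity;
\item[(b)] each edge is as in Theorem \ref{thm:main}(iii), with $\delta$ in place of $\delta_n$;
\item[(c)] $d_H(\Gamma,Z_n\cup E_n)<\delta$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:arcs}
For every $\delta>0$, every pair of sufficiently large degree has a $\delta$-forest.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compact}, it suffices to construct one for all large $n$ in a convergent sequence. Take disjoint closed disks $D_c$ of radius $r<\delta/3$, centered at the points $c\in E$. If $r$ is small, the normal form shows that each edge of $K$ meets only the disks at its two ends, and crosses each of their boundaries once, transversally.

Consider the part of an edge between these two circles, and apply Lemma \ref{lem:critical} to one of its points. Solutions of $\dot z=i/\sqrt{R_n(z)}$ depend continuously on the initial point and on $R_n$. So this part is the $C^1$ limit of arcs of critical trajectories of $\varpi_n$. By transversality, these arcs can be taken to end on the same two circles and to lie otherwise outside all disks. For large $n$ they are simple, and the arcs coming from different edges are disjoint.

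It remains to join these arcs inside the disks. Choose $\ell(z)=\Re(e^{i\theta}z)$ so that $\ell$ is injective on every $E_n$, and $\ell(x)\neq\ell(c)$ for all $c\in E$ and $x\in K\cap\partial D_c$. Only countably many $\theta$ are excluded. List the points of $E_n\cap D_c$ as $c_1,\dots,c_m$ in increasing order of $\ell$, and draw the segments $[c_j,c_{j+1}]$. All $c_j$ tend to $c$. Hence, for large $n$, every endpoint $x\in\partial D_c$ of one of our arcs satisfies
$$
\ell(x)<\ell(c_1)\qquad\text{or}\qquad\ell(x)>\ell(c_m).
$$
Join $x$ by a segment to $c_1$ in the first case and to $c_m$ in the second. No crossings arise. Indeed, $\ell$ is monotone on the polygonal line and separates it from the two fans, and segments from an interior point of a disk to distinct boundary points share only that point.

The resulting plane graph $\Gamma$ is obtained from $K$ by replacing each vertex with a path. It is therefore a forest with vertex set $E_n$, and it satisfies (b). Each of its components contains as many zeros of $AV_n$ as the corresponding component of $K$ contains zeros of $AV$, which gives (a). Finally, $d_H(\Gamma,K)\leq2r+o(1)$ and $Z_n\cup E_n\to K$, which gives (c).
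\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts {\rm(ii)--(iv)}]
By Proposition \ref{prop:arcs}, if $\delta_n\to0$ slowly enough, then every pair of large degree $n$ has a $\delta_n$-forest. Fix one and call it $\Gamma_n$. The arcs $\gamma_{k,n}$ are its edges and its isolated vertices.

By (a), each component contains $m\geq2$ of the $2p$ zeros of $AV_n$, and it contributes at most $m-1$ arcs. So there are at most $2p-1$ arcs in all. A forest does not separate the sphere. A closed curve in its complement has constant winding number on each component, so $\sqrt{V_n/A}$ is single-valued there by (a). This proves (ii), and (iii) is (b). By (c), $\Gamma_n\to K$ along every convergent sequence, so (iv) follows from Lemma \ref{lem:compact} and Proposition \ref{prop:forest}.
\end{proof}

\section{Asymptotics away from the arcs}

With the branch $s_n$ from (ii), the function $g_n$ in \eqref{g} is holomorphic in $\C\setminus\Gamma_n$. The difference
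$$
e_n=f_n-g_n
$$
is the logarithmic derivative of $1+\varepsilon_n=Q_n/(H_n\zeta_n^{\lambda_n})$. At infinity, $e_n=O(z^{-2})$ and $\varepsilon_n=0$.

\begin{proposition}\label{prop:error}
For every $C>0$ there are integers $L$ and $M$ with the following property. For every pair of sufficiently large degree, each $z$ with $\dist(z,\Gamma_n)\geq C$ is the end of an $L$-path, and
\begin{equation}\label{error}
|e_n(z)|\leq\frac{M}{n\,(1+|z|^2)} .
\end{equation}
\end{proposition}

\begin{proof}
If this were false, it would fail with $L=M=k$ for some pair of degree at least $k$, for every $k$. By Lemma \ref{lem:compact} it therefore suffices to find $L$ and $M$ for a convergent sequence.

For such a sequence $\Gamma_n\to K$, and $\Omega=\overline\C\setminus K$ is a domain by Proposition \ref{prop:forest}. For large $n$, the points $z$ in question lie in a fixed compact subset of $\Omega$. They can be joined to $\infty$ by paths of bounded spherical length within a larger compact subset of $\Omega$. This gives $L$.

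Every compact subset of $\Omega$ misses $\Gamma_n\cup Z_n$ for large $n$. The functions $s_n$ are locally uniformly bounded in $\Omega$, and each of their limit functions is a square root of $R$ that behaves like $1/z$ at infinity. So is $F$. Since $\Omega$ is connected, $s_n\to F$. Locally uniformly in $\C\setminus K$ we thus have $h_n=O(1)$, $e_n=O(n)$, and
\begin{equation}\label{denominator}
\frac{f_n+g_n+b}{n}\to2F\neq0 .
\end{equation}

By \eqref{g}, $s_n'+2s_nh_n+bs_n=0$, and therefore
$$
g_n'+g_n^2+bg_n=\lambda_n^2R_n+h_n'+h_n^2+bh_n .
$$
Subtracting this from \eqref{riccati} gives
$$
e_n=-\,\frac{e_n'+\rho^2R_n+h_n'+h_n^2+bh_n}{f_n+g_n+b}.
$$
Suppose that $e_n=O(n^k)$ locally uniformly in $\C\setminus K$, with $k\geq0$. By Cauchy's inequality the numerator is also $O(n^k)$, so $e_n=O(n^{k-1})$ by \eqref{denominator}. Applying this with $k=1$ and then with $k=0$, we get $e_n=O(1/n)$ locally uniformly in $\C\setminus K$.

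Finally, $z^2e_n$ is holomorphic outside a fixed disk, including at $\infty$. By the maximum principle it is $O(1/n)$ outside a larger disk. This gives $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part {\rm(i)}]
Fix $L$, and let $M$ be the constant in \eqref{error} for the distance $1/L$. If $n$ is large, then along any $L$-path $\sigma$ ending at $z$,
$$
1+\varepsilon_n(z)=\exp\int_\sigma e_n(t)\,dt,\qquad\Big|\int_\sigma e_n(t)\,dt\Big|\leq\frac{ML}{n}.
$$
Thus $\varepsilon_n=O(1/n)$ uniformly along all $L$-paths. By Proposition \ref{prop:error}, one value of $L$ serves all $z$ with $\dist(z,\Gamma_n)\geq C$.
\end{proof}

\end{document}
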